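\documentclass[a4paper]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thm1}{Theorem~\ref{th:lgp}}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Thick}{\operatorname{\mathsf{Thick}}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\mcV}{\mathcal V}
\newcommand{\sfN}{\mathsf N}
\newcommand{\sfS}{\mathsf S}
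\newcommand{\sfT}{\mathsf T}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bsr}{\boldsymbol r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gam}{\varGamma}
\newcommand{\Si}{\Sigma}

\title[A short proof of the local-global principle]{A short proof of
  the local-global principle\\ for small triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  The local-global principle of Benson, Iyengar, and Krause for an
  essentially small triangulated category with a central ring action
  is deduced from the universal property of the Verdier quotient and
  an elementary fact about minimal primes. No local cohomology and no
  enlargement of the category are needed. The same method gives their
  theorem on stratified categories.
\end{abstract}

\maketitle
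\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the local-global principle for small
triangulated categories, due to Benson, Iyengar, and Krause
\cite[Theorem~5.10]{BIK15}. The principle says that membership in a
thick subcategory can be tested one prime at a time.

To state it, let $\sfT$ be an essentially small triangulated category
with a central action of a noetherian graded commutative ring $R$. A
homogeneous prime $\fp$ of $R$ determines a localisation
$\sfT\to\sfT_\fp$, written $X\mapsto X_\fp$. Starting from $X_\fp$ and
taking in turn the cone of each member of a sequence of generators of
$\fp$, one arrives at the Koszul object $X(\fp)$.

\begin{thm1}[Local-global principle]
  For each thick subcategory $\sfS\subseteq\sfT$ and each object
  $X\in\sfT$, the following are equivalent:
\begin{enumerate}
\item $X\in\sfS$.
\item $X_\fp\in\Thick(\sfS_\fp)$ for all $\fp\in\Spec R$.
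\item $X(\fp)\in\Thick(\sfS_\fp)$ for all $\fp\in\Spec R$.
\end{enumerate}
\end{thm1}

When $X\notin\sfS$, we name a prime at which (3) fails and a functor
that shows it. The prime is any $\fp$ minimal over the annihilator of
$\id_X$ in the Verdier quotient $\sfT/\sfS$, and the functor is
\[
\Hom^*_{\sfT/\sfS}(X,-)_\fp.
\]
It vanishes on $\Thick(\sfS_\fp)$ for formal reasons, and one long
exact sequence shows that it does not vanish on $X(\fp)$.
Sections~\ref{se:koszul} and~\ref{se:lgp} contain the complete proof.
The noetherian hypothesis serves only to define $X(\fp)$; see
Remark~\ref{re:general}. In Section~\ref{se:stratification} we also
recover the stratification theorem \cite[Theorem~7.4]{BIK15}.

The proof in \cite{BIK15} embeds $\sfT$ into its category of
cohomological functors. It constructs local cohomology functors there,
establishes their composition laws and their compatibility with
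directed unions, and then rebuilds any cohomological functor from its
local pieces \cite[Theorem~5.5]{BIK15}. We neither use nor reprove
these results on functors. Passing to $\sfT/\sfS$ turns membership into
vanishing, so that $X$ only has to be detected by its local pieces,
rather than rebuilt from them. Krause's later work on central
subcategories and central localisation \cite{Kr23,Kr26} is also based
on the category of cohomological functors. For the bounded derived
category of a commutative noetherian ring, Letz
\cite[Theorem~3.6]{Letz} obtains the equivalence of (1) and (2) from a
converse coghost lemma, along with control of generation time.

The ingredients of our argument are known. Minimal primes are used to
detect non-zero objects in \cite[\S5]{BIK08},
\cite[Proposition~4.1]{BIK15}, and \cite[\S4]{DS}. Lemma~\ref{le:koszul}
is a form of the observation that Koszul objects detect torsion
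modules, for which see \cite[Lemma~5.11]{BIK08} and the proof of
\cite[Theorem~5.11]{BIK15}. The support of an endomorphism ring is
described by its annihilator in \cite[Lemma~3.6]{Liu}, and Liu applies
this to a particular Verdier quotient, the singularity category. Our
contribution is to observe that these facts, applied in $\sfT/\sfS$,
already give the whole principle. They are all proved below, so that
we quote only textbook results.

\section{Support and Koszul objects}
\label{se:koszul}

In this section we fix notation and show that a minimal prime in the
support of a module of morphisms survives the passage to Koszul
objects.

\subsection*{Support of modules}

Let $R$ be a $\bbZ$-graded ring that is graded commutative. Modules are
graded, elements and ideals are homogeneous, and $\Spec R$ is the set
of homogeneous primes. We write $\mcV(\fa)$ for the set of primes
containing an ideal $\fa$. The \emph{support} of an $R$-module $M$ is
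\[
\Supp_R M=\{\fp\in\Spec R\mid M_\fp\neq 0\}
=\bigcup_{m\in M}\mcV(\ann_R m).
\]

\begin{lemma}
\label{le:minimal}
If $\fp$ is minimal in $\Supp_R M$, then no $r\in\fp$ acts injectively
on $M_\fp$.
\end{lemma}

\begin{proof}
  Choose $m\in M$ with non-zero image in $M_\fp$. The multiplicatively
  closed set $\{sr^n\mid s\notin\fp,\ n\ge 0\}$ meets $\ann_R m$.
  Otherwise some prime containing $\ann_R m$ would avoid this set, and
  it would be a point of $\Supp_R M$ strictly contained in $\fp$. Thus
  a power of $r$ kills the image of $m$ in $M_\fp$.
\end{proof}

\subsection*{Central ring actions}

Let $\sfT$ be an essentially small triangulated category with
suspension $\Si$, and put
\[
\Hom^*_\sfT(X,Y)=\bigoplus_{n\in\bbZ}\Hom_\sfT(X,\Si^nY)
\qquad\text{and}\qquad \End^*_\sfT(X)=\Hom^*_\sfT(X,X).
\]
We assume that $\sfT$ is \emph{$R$-linear}, meaning that a homomorphism
of graded rings from $R$ to the graded centre of $\sfT$ is given. So
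each $r\in R$ of degree $d$ provides morphisms $r\colon X\to\Si^dX$
that are natural in $X$ and commute with $\Si$ up to the sign $(-1)^d$.
Composition with these, on either side, makes $\Hom^*_\sfT(X,Y)$ an
$R$-module; the two actions differ only by signs.

\subsection*{Koszul objects}

Let $\kos Xr$ denote a cone of $r\colon X\to\Si^dX$. For a finite
sequence $\bsr=r_1,\dots,r_n$ in $R$, the \emph{Koszul object}
$\kos X\bsr$ is obtained by applying this construction to
$r_1,\dots,r_n$ in turn. It lies in $\Thick(X)$, the smallest thick
subcategory containing $X$.

Set $M=\Hom^*_\sfT(X,Y)$, and let $N$ be either
$\Hom^*_\sfT(X,\kos Yr)$ or $\Hom^*_\sfT(\kos Xr,Y)$. Up to signs and
shifts of grading, the triangle defining the cone gives an exact
sequence of $R$-modules
\begin{equation}
\label{eq:koszul}
M\xra{\ r\ }M\lto N\lto M\xra{\ r\ }M.
\end{equation}
Since localisation is exact, it follows that
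\begin{equation}
\label{eq:support}
\Supp_R N\subseteq\Supp_R M\cap\mcV(r).
\end{equation}

\begin{lemma}
\label{le:koszul}
Let $\fp$ be minimal in the support of $\Hom^*_\sfT(X,Y)$, and let
$\bsr$ be a finite sequence in $\fp$. Then $\fp$ is a minimal element
of the support of $\Hom^*_\sfT(X,\kos Y\bsr)$, and also of the support
of $\Hom^*_\sfT(\kos X\bsr,Y)$.
\end{lemma}

\begin{proof}
  By induction it suffices to treat a single element $r$. By
  \eqref{eq:koszul}, the module $N_\fp$ maps onto the kernel of $r$ on
  $M_\fp$, which is non-zero by Lemma~\ref{le:minimal}. So $\fp$ lies
  in $\Supp_R N$, and it is minimal there by \eqref{eq:support}.
\end{proof}

\section{The local-global principle}
\label{se:lgp}

In this section we recall the definition of $\sfT_\fp$ and prove the
main theorem. We keep the $R$-linear category $\sfT$ and now take $R$
to be noetherian.

\subsection*{Verdier quotients}

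For a thick subcategory $\sfS\subseteq\sfT$, the quotient functor
$\sfT\to\sfT/\sfS$ is exact and is the identity on objects. We use the
following standard properties; see \cite[Chap.~II, \S2]{Verdier} or
\cite[\S4.6]{Kr10}.
\begin{enumerate}
\item[(V1)] Each morphism in $\sfT/\sfS$ has the form
  $\sigma^{-1}\alpha$, where $\alpha$ and $\sigma$ are morphisms in
  $\sfT$ and the cone of $\sigma$ lies in $\sfS$.
\item[(V2)] A morphism becomes zero in $\sfT/\sfS$ iff it factors
  through an object of $\sfS$. In particular, an object becomes zero
  iff it lies in $\sfS$.
\item[(V3)] A cohomological functor $\sfT\to\Ab$ to abelian groups that
  vanishes on $\sfS$ factors through a cohomological functor
  $\sfT/\sfS\to\Ab$.
\end{enumerate}
A transformation that is natural with respect to $\sigma$ is natural
with respect to $\sigma^{-1}$. Hence the action of $R$ descends to
$\sfT/\sfS$, and the quotient functor preserves Koszul objects.

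\subsection*{Localisation at a prime}

For $\fp\in\Spec R$, let $\sfN(\fp)\subseteq\sfT$ consist of the
objects $Z$ with $\End^*_\sfT(Z)_\fp=0$, that is, with $s\cdot\id_Z=0$
for some $s\notin\fp$. It is equivalent to require
$\Hom^*_\sfT(-,Z)_\fp=0$, so this subcategory is thick. As in
\cite[\S3]{BIK15}, define
\[
\sfT_\fp=\sfT/\sfN(\fp),
\]
and write $X_\fp$ and $\sfS_\fp$ for the images of an object $X$ and a
subcategory $\sfS$. Choose any finite sequence $\bsr$ generating $\fp$
and put
\[
\kos X\fp=\kos X\bsr\qquad\text{and}\qquad
X(\fp)=(\kos X\fp)_\fp\cong\kos{X_\fp}\fp.
\]
The arguments below apply to every such choice.

\subsection*{The local-global principle}

We are ready to prove the result stated in the introduction.

\begin{theorem}[Local-global principle]
\label{th:lgp}
For each thick subcategory $\sfS\subseteq\sfT$ and each object
$X\in\sfT$, the following are equivalent:
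\begin{enumerate}
\item $X\in\sfS$.
\item $X_\fp\in\Thick(\sfS_\fp)$ for all $\fp\in\Spec R$.
\item $X(\fp)\in\Thick(\sfS_\fp)$ for all $\fp\in\Spec R$.
\end{enumerate}
\end{theorem}

\begin{proof}
  Clearly (1) implies (2), and (2) implies (3) because
  $X(\fp)\in\Thick(X_\fp)$.

  Suppose that $X\notin\sfS$. By (V2), the annihilator $\fa$ of
  $\id_X\in\End^*_{\sfT/\sfS}(X)$ is a proper ideal of $R$; choose a
  prime $\fp$ minimal over it. As $\fa$ kills all of
  $\End^*_{\sfT/\sfS}(X)$, the support of this module is $\mcV(\fa)$.
  So Lemma~\ref{le:koszul}, applied in $\sfT/\sfS$, shows that the
  cohomological functor
  \[
  H\colon\sfT\lto\Ab,\qquad H(Y)=\Hom^*_{\sfT/\sfS}(X,Y)_\fp,
  \]
  does not vanish on $\kos X\fp$.

  On the other hand, $H$ vanishes on $\sfS$. It also vanishes on
  $\sfN(\fp)$, since an element that kills $\id_Z$ kills
  $\Hom^*_{\sfT/\sfS}(X,Z)$. By (V3), it induces a cohomological
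  functor on $\sfT_\fp$. The objects annihilated by this functor form a
  thick subcategory, because $H(\Si Y)\cong H(Y)$ as abelian groups.
  This subcategory contains $\sfS_\fp$ and does not contain $X(\fp)$,
  so (3) fails.
\end{proof}

\begin{remark}
\label{re:general}
Minimal primes over a proper ideal exist in any graded commutative
ring, and the proof never uses that the sequence $\bsr$ in $\fp$
generates $\fp$. The theorem therefore holds for arbitrary $R$ if (3)
is replaced by the following condition: each prime $\fp$ contains a
finite sequence $\bsr$ such that $\kos{X_\fp}\bsr\in\Thick(\sfS_\fp)$.
\end{remark}

\begin{remark}
  The minimality of $\fp$ is essential. Let $\bbZ$ act on the category
  of perfect complexes over $\bbQ$, and take $\sfS=0$ and $X=\bbQ$.
  Then $\fa=0$, while $X(\fp)=0$ for each prime $\fp\neq0$.
\end{remark}

\section{Stratification}
\label{se:stratification}

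In this section we apply Lemma~\ref{le:koszul} and Theorem~\ref{th:lgp}
to recover \cite[Theorems~5.11 and~7.4]{BIK15}. The hypotheses on $R$
and $\sfT$ are those of Section~\ref{se:lgp}.

\subsection*{Vanishing of morphisms}

So far we have not needed to know the morphisms in $\sfT_\fp$. Their
description is well known, see \cite[Theorem~3.6]{Balmer} and
\cite[Lemma~3.5]{BIK15}, and we include a proof for completeness.

\begin{lemma}
\label{le:hom}
The functor $\sfT\to\sfT_\fp$ induces isomorphisms
\[
\theta\colon\Hom^*_\sfT(X,Y)_\fp\xra{\ \sim\ }
\Hom^*_{\sfT_\fp}(X_\fp,Y_\fp).
\]
\end{lemma}

\begin{proof}
  For $s\notin\fp$ we have $\kos Ys\in\sfN(\fp)$ by \eqref{eq:support},
  so $s$ is invertible on $Y_\fp$. Thus $\theta$ is defined, and it is
  natural in $Y$. A morphism that becomes zero in $\sfT_\fp$ factors
  through an object of $\sfN(\fp)$ by (V2), and so is killed by some
  $s\notin\fp$. Hence $\theta$ is injective. A morphism
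  $\sigma\colon Y\to Y'$ with cone in $\sfN(\fp)$ induces bijections on
  the source and on the target of $\theta$. So each fraction
  $\sigma^{-1}\alpha$ is in the image of $\theta$, because $\alpha$ is,
  and surjectivity follows from (V1).
\end{proof}

The primes of $R$ satisfy the descending chain condition. For
commutative noetherian rings this follows from Krull's theorem that
primes have finite height \cite[Theorem~13.5]{Matsumura}. One reduces
to that case by factoring out the elements $2r$ with $r$ of odd degree,
which have square zero.

\begin{proposition}
\label{pr:hom}
For objects $X,Y\in\sfT$, the following are equivalent:
\begin{enumerate}
\item $\Hom^*_\sfT(X,Y)=0$.
\item $\Hom^*_{\sfT_\fp}(X_\fp,Y_\fp)=0$ for all $\fp\in\Spec R$.
\item $\Hom^*_{\sfT_\fp}(X(\fp),Y(\fp))=0$ for all $\fp\in\Spec R$.
\end{enumerate}
\end{proposition}

\begin{proof}
  By Lemma~\ref{le:hom}, (1) implies (2). Condition (2) implies (3)
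  since $X(\fp)\in\Thick(X_\fp)$ and $Y(\fp)\in\Thick(Y_\fp)$. If
  $\Hom^*_\sfT(X,Y)\neq0$, choose $\fp$ minimal in its support. Two
  applications of Lemma~\ref{le:koszul} give
  $\Hom^*_\sfT(\kos X\fp,\kos Y\fp)_\fp\neq0$, so (3) fails by
  Lemma~\ref{le:hom}.
\end{proof}

\subsection*{Stratified categories}

Following \cite{BIK15}, put
\begin{align*}
\supp_R X&=\{\fp\in\Spec R\mid X(\fp)\neq0\},\\
\gam_\fp\sfT&=\{Z\in\sfT_\fp\mid
\Supp_R\End^*_{\sfT_\fp}(Z)\subseteq\mcV(\fp)\}.
\end{align*}
The subcategory $\gam_\fp\sfT$ of $\sfT_\fp$ is thick, for the same
reason as $\sfN(\fp)$ is, and by \eqref{eq:support} it contains every
$X(\fp)$. One calls $\sfT$ \emph{stratified} by $R$ if each
$\gam_\fp\sfT$ has no thick subcategories other than $0$ and itself. In
that case, for all objects $X,Y$ we have
\begin{equation}
\label{eq:stratified}
Y(\fp)\neq0\quad\implies\quad X(\fp)\in\Thick(Y(\fp)).
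\end{equation}

\begin{theorem}
\label{th:stratification}
If $\sfT$ is stratified by $R$, then all objects $X,Y\in\sfT$ satisfy
\begin{align*}
X\in\Thick(Y)\quad&\iff\quad\supp_R X\subseteq\supp_R Y,\\
\Hom^*_\sfT(X,Y)=0\quad&\iff\quad\supp_R X\cap\supp_R Y=\varnothing.
\end{align*}
\end{theorem}

\begin{proof}
  If $\supp_R X\subseteq\supp_R Y$, then \eqref{eq:stratified} gives
  $X(\fp)\in\Thick(Y_\fp)$ for every $\fp$, and so $X\in\Thick(Y)$ by
  Theorem~\ref{th:lgp}.

  Conversely, let $X\in\Thick(Y)$ and $\fp\in\supp_R X$. Then $X(\fp)$
  is a non-zero object of $\Thick(Y_\fp)$, so
  $\Hom^*_{\sfT_\fp}(X(\fp),Y_\fp)\neq0$. By Lemma~\ref{le:hom}, the
  prime $\fp$ lies in the support of $\Hom^*_\sfT(\kos X\fp,Y)$. This
  support is contained in $\mcV(\fp)$ by \eqref{eq:support}, so $\fp$
  is minimal in it. Lemmas~\ref{le:koszul} and~\ref{le:hom} now give
  $\Hom^*_{\sfT_\fp}(X(\fp),Y(\fp))\neq0$, and hence $\fp\in\supp_R Y$.

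  Finally, \eqref{eq:stratified} shows that
  $\Hom^*_{\sfT_\fp}(X(\fp),Y(\fp))$ is non-zero exactly when both
  $X(\fp)$ and $Y(\fp)$ are. The second equivalence therefore follows
  from Proposition~\ref{pr:hom}.
\end{proof}

\end{document}
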